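\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\dom{\operatorname{dom}}
\newcommand\diag{\operatorname{diag}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\bC{{\mathbb C}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\sH{{\mathscr H}}
\newcommand\la{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\vp{\varphi}
\newcommand\bla{\bm{\lambda}}
\newcommand\bmu{\bm{\mu}}
\newcommand\by{\mathbf{y}}
\newcommand\bz{\mathbf{z}}

\begin{document}

\title[A short proof of the two-spectra theorem]{A short proof of the
two-spectra theorem for energy-dependent Sturm--Liouville equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

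\subjclass[2020]{Primary 34A55, Secondary 34B07, 34B24, 34L40}
\keywords{Inverse spectral problem, quadratic pencil, singular
potentials, Krein equation}

\begin{abstract}
We give a short self-contained proof of Pronska's theorem on existence
and uniqueness of an energy-dependent Sturm--Liouville equation with
two prescribed spectra. The potentials are written explicitly in terms
of the solution of a scalar linear integral equation, and their
uniqueness follows from Liouville's theorem. No result of inverse
spectral theory is assumed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq:main}
    -y''+qy+2\la py=\la^2y,\qquad 0<x<1,
\end{equation}
where $q=r'$ in the sense of distributions and $p,r\in L_2(0,1)$ are
real-valued. The Dirichlet conditions
\begin{equation}\label{eq:bcD}
    y(0)=y(1)=0
\end{equation}
and the mixed conditions
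\begin{equation}\label{eq:bcM}
    y(0)=(y'-ry)(1)=0
\end{equation}
give rise to two spectra, and the inverse problem is to recover $p$
and~$r$ from them.

Inverse scattering for potentials depending on the energy in this way
goes back to M.~Jaulent and C.~Jean~\cite{JJ}. On a finite interval,
M.~Gasymov and G.~Guseinov~\cite{GG} treated smoother coefficients.
For the class above, R.~Hryniv and N.~Pronska~\cite{HP} solved the
inverse problem with one spectrum and norming constants as the data.
N.~Pronska~\cite{P} then proved that two almost interlacing sequences
with the natural asymptotics are the spectra of exactly one
pair~$(p,r)$; this is Theorem~\ref{thm:main} below. Both papers reduce
the question to the inverse theory of Dirac operators, as do the later
works~\cite{HM,KMM} on the half-line.

A different approach, the method of spectral mappings, was applied
to~\eqref{eq:main} by S.~Buterin and V.~Yurko~\cite{BY} and, for
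singular potentials, by N.~Bondarenko and A.~Gaidel~\cite{BG}. It
allows complex coefficients and yields uniqueness, stability and
sufficient conditions of solvability. For Theorem~\ref{thm:main} as a
whole we know of no proof other than that of~\cite{P}.

That proof rests on three substantial results established elsewhere.
The first is the solution of the two-spectra problem for Dirac
operators by S.~Albeverio, R.~Hryniv and Ya.~Mykytyuk~\cite{AHM}, which
uses transformation operators, asymptotics of eigenvalues and norming
constants, the Gelfand--Levitan--Marchenko and Krein equations, and
factorization in operator algebras. The second is the theory of
transformation operators between two general Dirac systems~\cite{HP}.
The third is the theorem that almost interlacing of the spectra forces
hyperbolicity of the pencil~\cite{P2}.

In the present paper we prove the theorem without any of these. The
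two sequences are combined into one entire function~$F$ with no zeros
in the closed upper half-plane. We then solve the Krein equation for
the weight $|F|^{-2}$, in place of a discrete spectral measure. With
this weight the equation is obviously solvable, and its solution at
$x=1$ gives back~$F$. Hence no norming constants appear, and the
spectra of the constructed problem are known at once. Hyperbolicity
follows from one integration by parts. Uniqueness is proved directly
for~\eqref{eq:main}, using only a crude upper bound on solutions.
Throughout, we need only textbook facts about Fourier transforms,
entire functions and linear differential equations.

The ingredients have known sources. The lemmas of
Section~\ref{sec:char} are classical, cf.~\cite[\S3.4]{M} and
\cite[Ch.~VII]{L}. Section~\ref{sec:Krein} follows M.~Krein's theory of
continuous analogues of orthogonal polynomials~\cite{K,KL,D}, in which
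$|F|^{-2}$ is the Bernstein--Szeg\H{o} weight; for its use with
non-smooth potentials see~\cite{AHM,MP}. The statement of
Theorem~\ref{thm:Krein} is also, in essence, a part of the description
of Jost functions that E.~Korotyaev and D.~Mokeev~\cite{KM} derived
from inverse scattering. The auxiliary eigenvalue~$\la_0$, the rotation
of a first order system and the formula for~$r$ are taken
from~\cite{HP,P}. The uniqueness argument uses the matrix of spectral
mappings~\cite{FY,BY}, of which, like C.~Bennewitz~\cite{B}, we
estimate a single entry. Our contribution is to arrange these ideas so
that every step has a short direct proof for $L_2$ coefficients.

The plan is as follows. Section~\ref{sec:pre} contains the definitions
and the theorem. In Section~\ref{sec:char} we build $F$ from the data,
and in Section~\ref{sec:Krein} a first order equation from~$F$. The
theorem is proved in Section~\ref{sec:rec}, and Section~\ref{sec:alg}
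records the resulting algorithm.

\emph{Notations.} We write $L_{2,\bR}(0,1)$ for the real-valued
functions in $L_2(0,1)$, $AC$ for the absolutely continuous functions
on $[0,1]$, and $\bZ^*$ for $\bZ\setminus\{0\}$. Norms in $L_2$ and
$\ell_2$ are denoted by $\|\cdot\|$, Euclidean norms of vectors and
matrices by~$|\cdot|$, and transposition by the
superscript~$\mathrm t$. The letter $c$ stands for various positive
constants. The Fourier transform is normalized as
\[
    \hat u(\la):=\int_\bR u(t)e^{2i\la t}\,dt ,
\]
functions given on an interval being extended by zero.

\section{Preliminaries and main result}\label{sec:pre}

Let $p,r\in L_{2,\bR}(0,1)$. As in~\cite{SS,P}, put $y^{[1]}:=y'-ry$
and understand $-y''+qy$ as
\[
    \ell(y):=-\bigl(y^{[1]}\bigr)'-ry^{[1]}-r^2y .
\]
The pencils $T_j=T_j(p,r)$, $j=1,2$, act in $L_2(0,1)$ by
\[
    T_j(\la)y:=(\la^2-2\la p)y-\ell(y).
\]
The domain of $T_j$ consists of those $y$ with $y,y^{[1]}\in AC$ and
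$\ell(y)\in L_2(0,1)$ that satisfy~\eqref{eq:bcM} if $j=1$
and~\eqref{eq:bcD} if $j=2$. The spectrum $\sigma(T_j)$ is the set of
$\la\in\bC$ for which $T_j(\la)$ has no bounded inverse.

For $\by:=(y,y^{[1]})^{\mathrm t}$, equation~\eqref{eq:main} becomes
\begin{equation}\label{eq:sys}
    \by'=M\by,\qquad
    M:=\begin{pmatrix} r&1\\ 2\la p-\la^2-r^2&-r\end{pmatrix}.
\end{equation}
Since $M$ is integrable in $x$ and polynomial in $\la$, Cauchy problems
for~\eqref{eq:sys} have unique solutions, entire in~$\la$. Let
$\vp(x,\la)$ be the solution of~\eqref{eq:main} with $\vp(0,\la)=0$ and
$\vp^{[1]}(0,\la)=1$. Then
\begin{equation}\label{eq:spec}
    \sigma(T_1)=\{\la\mid\vp^{[1]}(1,\la)=0\},\qquad
    \sigma(T_2)=\{\la\mid\vp(1,\la)=0\}.
\end{equation}
Indeed, at such a zero $\vp$ is an eigenfunction. For any other $\la$
and $g\in L_2(0,1)$, we solve the inhomogeneous system with
$\by(0)=0$ and add the unique multiple of $\vp$ that restores the
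condition at $x=1$. This gives the only solution of $T_j(\la)y=g$, and
it depends boundedly on~$g$.

We shall refer to the following property from~\cite{P}:
\begin{itemize}
\item[(A)] the operator $T_1(p,r)(\mu_*)$ is negative for some
$\mu_*\in\bR$.
\end{itemize}
If it holds, the polynomial $\la\mapsto(T_1(\la)y,y)$ has two distinct
real roots for every non-zero $y\in\dom T_1$, that is, $T_1$ is
hyperbolic.

\begin{definition}
The set $SD$ consists of the pairs $(\bla,\bmu)$ of strictly increasing
real sequences $\bla=(\la_n)_{n\in\bZ^*}$ and $\bmu=(\mu_n)_{n\in\bZ}$
such that
\begin{itemize}
\item[(i)] for some $h\in\bR$, both $\la_n-\pi n-h$ and
$\mu_n-\pi(n-\frac12)-h$ are square summable;
\item[(ii)] $\mu_n<\la_n<\mu_{n+1}$ for all $n\in\bZ^*$.
\end{itemize}
\end{definition}

\begin{theorem}[Pronska~\cite{P}]\label{thm:main}
For every $(\bla,\bmu)\in SD$ there is exactly one pair
$p,r\in L_{2,\bR}(0,1)$ for which $T_1(p,r)$ has spectrum $\bmu$ and
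$T_2(p,r)$ has spectrum~$\bla$. This pair has property~\textup{(A)}.
\end{theorem}

Spectra are understood as sets. In particular, the uniqueness claim
presupposes neither~(A) nor anything about multiplicities.

From now on we fix $(\bla,\bmu)\in SD$ and a point
$\mu_*\in(\mu_0,\mu_1)$, and we put $\la_0:=\mu_*$. Then (ii) holds for
all $n\in\bZ$.

\section{Characteristic functions}\label{sec:char}

In this section we construct entire functions with zeros $\la_n$
and~$\mu_n$. We use the Riemann--Lebesgue lemma in the form
\begin{equation}\label{eq:RL}
    \int_{-1}^1g(t)e^{izt}\,dt=o\bigl(e^{|\Im z|}\bigr),
    \qquad |z|\to\infty,\quad g\in L_2(-1,1)
\end{equation}
(integrate by parts for smooth $g$ and approximate).

\begin{lemma}\label{lem:prod}
Let $z_n=\pi n+\eps_n$, $n\in\bZ$, be distinct real numbers with
$\eps=(\eps_n)\in\ell_2$. Then the entire functions
\[
    D_N(z):=\sin z\prod_{|n|\le N}\frac{z-z_n}{z-\pi n}
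\]
converge locally uniformly to a function of the form
\[
    D(z)=\sin z+\int_{-1}^1g(t)e^{izt}\,dt,\qquad g\in L_2(-1,1).
\]
The zeros of $D$ are precisely the $z_n$, and they are simple.
\end{lemma}

\begin{proof}
Expanding the product in partial fractions, we get
\[
    D_N(z)=\sin z+\sum_{|n|\le N}c_{n,N}\frac{\sin z}{z-\pi n},\qquad
    c_{n,N}=-\eps_n\prod_{\substack{|m|\le N\\ m\ne n}}
        \Bigl(1-\frac{\eps_m}{\pi(n-m)}\Bigr).
\]
Thus $D_N(z)=\sin z+\int_{-1}^1g_N(t)e^{izt}\,dt$ with
\[
    g_N(t)=\frac12\sum_{|n|\le N}(-1)^nc_{n,N}\,e^{-i\pi nt}.
\]
By the Cauchy--Schwarz inequality,
$\sum_{m\ne n}|\eps_m|/(\pi|n-m|)\le\|\eps\|$. Hence each $c_{n,N}$ has
a limit as $N\to\infty$, and $|c_{n,N}|\le e^{\|\eps\|}|\eps_n|$. By
dominated convergence and Parseval's identity, $g_N$ converges in
$L_2(-1,1)$. This proves the first claim.

By~\eqref{eq:RL}, $D\not\equiv0$. In any fixed disc and for large $N$,
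the zeros of $D_N$ are simple and are the $z_n$ lying in that disc. The
second claim now follows from Hurwitz's theorem.
\end{proof}

We apply the lemma first with $z=\la-h$, $z_n=\la_n-h$, and then with
$z=\la-h+\frac\pi2$, $z_n=\mu_n-h+\frac\pi2$. This gives entire
functions
\begin{equation}\label{eq:SC}
\begin{aligned}
    S(\la)&=\sin(\la-h)+\int_{-1}^1g_S(t)e^{i\la t}\,dt,\\
    C(\la)&=\cos(\la-h)+\int_{-1}^1g_C(t)e^{i\la t}\,dt
\end{aligned}
\end{equation}
with $g_S,g_C\in L_2(-1,1)$. They are real on $\bR$, and their zeros,
all simple, are $(\la_n)_{n\in\bZ}$ and $(\mu_n)_{n\in\bZ}$
respectively. The circles
$\Gamma_N:=\{\la\mid|\la-h|=\pi(N+\frac14)\}$ stay at distance at least
$\frac\pi4$ from the zeros of $\sin(\la-h)$ and $\cos(\la-h)$.
Therefore \eqref{eq:RL} yields
\begin{equation}\label{eq:lower}
    |S(\la)|,\ |C(\la)|\ge c\,e^{|\Im\la|},\qquad \la\in\Gamma_N,
\end{equation}
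for all large integers $N$, with $c$ independent of~$N$.

\begin{lemma}\label{lem:F}
The function $F(\la):=e^{i(\la-h)}\bigl(C(\la)-iS(\la)\bigr)$ equals
$1+\hat\kappa(\la)$ for some $\kappa\in L_2(0,1)$ and has no zeros with
$\Im\la\ge0$.
\end{lemma}

\begin{proof}
The representation follows from~\eqref{eq:SC} by the substitution
$t\mapsto2t-1$. There are no real zeros because $S$ and $C$ are real on
$\bR$ and never vanish together.

Let $\Im\la>0$. By Euler's product,
$\sin z=\lim_N\gamma_N\prod_{|n|\le N}(z-\pi n)$ with constants
$\gamma_N$ independent of~$z$. Hence
\[
    \frac{S(\la)}{C(\la)}
    =\lim_{N\to\infty}\prod_{|n|\le N}\frac{\la-\la_n}{\la-\mu_n}.
\]
The argument of the $n$-th factor is the angle under which the segment
$[\mu_n,\la_n]$ is seen from~$\la$. These segments are disjoint, so the
angles in each finite product add up to a number in $(0,\pi)$. Thus
$\Im(S/C)\ge0$ and $\Re(1-iS/C)\ge1$, whence $F(\la)\ne0$.
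\end{proof}

\section{The Krein equation}\label{sec:Krein}

For complex-valued $a\in L_2(0,1)$ and $\la\in\bR$, let $f(x,\la)$ be
the solution of
\begin{equation}\label{eq:f}
    f'=-i\la f+a\bar f,\qquad f(0)=1.
\end{equation}
This is a linear system for $\Re f$ and $\Im f$, so $f$ exists, is
unique and never vanishes. In this section we show that $f(1,\cdot)$
can be prescribed.

\begin{theorem}\label{thm:Krein}
Let $\kappa\in L_2(0,1)$ and suppose that $F=1+\hat\kappa$ has no zeros
with $\Im\la\ge0$. Then there is $a\in L_2(0,1)$ such that
$f(1,\la)=e^{-i\la}F(\la)$ for all $\la\in\bR$.
\end{theorem}

\begin{proof}
\emph{Step 1: construction of $a$.} By~\eqref{eq:RL}, $F\to1$ at
infinity in the closed upper half-plane, so $F$ and $1/F$ are bounded
there. Hence the real function $|F|^{-2}-1$ belongs to $L_2(\bR)$, and
on $\bR$ we can write
\begin{equation}\label{eq:H}
    |F|^{-2}=1+\hat H,\qquad H\in L_2(\bR),\quad
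    H(-t)=\overline{H(t)}.
\end{equation}
For $x\in[0,1]$, define an operator in $L_2(0,1)$ by
\[
    (\sH_xu)(t):=\int_0^xH(t-s)u(s)\,ds .
\]
Then $\sH_0=0$ and $\|\sH_\xi-\sH_x\|\le|\xi-x|^{1/2}\|H\|$. For $u$
supported in $[0,x]$, Plancherel's theorem gives
\[
    (u+\sH_xu,u)=\frac1\pi\int_\bR\frac{|\hat u|^2}{|F|^2}\,d\la
    \ge c\|u\|^2 .
\]
So for $g\in L_2(0,1)$ the equation $u+\sH_xu=g$, considered on
$(0,x)$, has a unique solution in $L_2(0,x)$. On $(x,1)$ the same
equation then simply defines~$u$. Thus $I+\sH_x$ is boundedly
invertible, and
\[
    k_{x,s}:=-(I+\sH_x)^{-1}H(\cdot-s)
\]
is a continuous $L_2(0,1)$-valued function of $(x,s)\in[0,1]^2$.

The function $k_x:=k_{x,0}$ solves the \emph{Krein equation}
\begin{equation}\label{eq:Krein}
    k_x(t)+H(t)+\int_0^xH(t-s)k_x(s)\,ds=0 .
\end{equation}
The integral here is jointly continuous in $(x,t)$, being the scalar
product of two continuous $L_2$-valued functions. We fix an everywhere
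finite representative of $H$, use~\eqref{eq:Krein} to define $k_x(t)$
for all $x,t\in[0,1]$, and put
\[
    a(x):=k_x(x).
\]
Then $a+H$ is continuous, so $a\in L_2(0,1)$. Moreover, $k_x(s)-a(s)$
is continuous on $[0,1]^2$ and vanishes for $s=x$.

\emph{Step 2: two identities.} We claim that
\begin{equation}\label{eq:two}
    k_{x,x}(t)=\overline{k_x(x-t)}\quad\text{a.e.\ on }(0,x),
    \qquad\text{and}\qquad k_1=\kappa .
\end{equation}
Replace $t,s$ by $x-t,x-s$ in~\eqref{eq:Krein} and conjugate. This
shows that $\overline{k_x(x-\cdot)}$ solves on $(0,x)$ the equation
defining $k_{x,x}$, which proves the first identity.

Next, $1/F-1=-\hat\kappa/F$ lies in the Hardy space of the upper
half-plane, since $\hat\kappa$ does and $1/F$ is bounded and analytic.
By the Paley--Wiener theorem, it is the Fourier transform of an
$L_2$-function vanishing for $t<0$. The Fourier transform of
$\kappa+H+H*\kappa$ is
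\[
    (1+\hat\kappa)(1+\hat H)-1=\overline{1/F-1},
\]
so $\kappa+H+H*\kappa$ vanishes for $t>0$. Thus $\kappa$
solves~\eqref{eq:Krein} with $x=1$, which proves the second identity.

\emph{Step 3: the differential equation.} Fix $\la\in\bR$ and consider
the continuous function
\[
    \Phi(x,s):=e^{2i\la s}+\int_0^xk_{x,s}(t)e^{2i\la t}\,dt .
\]
By~\eqref{eq:two},
\begin{equation}\label{eq:Phi}
    \Phi(x,x)=e^{2i\la x}\,\overline{\Phi(x,0)},\qquad
    \Phi(1,0)=F(\la).
\end{equation}
Subtracting the equations~\eqref{eq:Krein} for two points $x<\xi$, we
obtain
\[
    (I+\sH_\xi)(k_\xi-k_x)=-\int_x^\xi k_x(s)H(\cdot-s)\,ds ,
\]
that is, $k_\xi-k_x=\int_x^\xi k_x(s)\,k_{\xi,s}\,ds$ in $L_2(0,1)$.
Consequently,
\begin{align*}
    \Phi(\xi,0)-\Phi(x,0)
    &=\int_x^\xi k_x(s)e^{2i\la s}\,ds
      +\int_0^\xi(k_\xi-k_x)(t)e^{2i\la t}\,dt\\
    &=\int_x^\xi k_x(s)\Phi(\xi,s)\,ds .
\end{align*}
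Let $\delta>0$. By uniform continuity of $\Phi$ and of $k_x(s)-a(s)$,
the last integrand differs from $a(s)\Phi(s,s)$ by at most
$\delta(1+|a(s)|)$ once $\xi-x$ is small enough. Summing over finer and
finer partitions, we conclude that
\[
    \Phi(x,0)=1+\int_0^xa(s)\Phi(s,s)\,ds,\qquad 0\le x\le1 .
\]
Together with~\eqref{eq:Phi}, this shows that $e^{-i\la x}\Phi(x,0)$
solves~\eqref{eq:f} and equals $e^{-i\la}F(\la)$ at $x=1$.
\end{proof}

\section{Reconstruction of the pencils}\label{sec:rec}

In this section we prove Theorem~\ref{thm:main}. We first
turn~\eqref{eq:f} into an equation of the form~\eqref{eq:main}, by the
rotation that makes $f(\cdot,\mu_*)$ positive.

\begin{lemma}\label{lem:pencil}
Let $a\in L_2(0,1)$, let $f$ solve~\eqref{eq:f}, and put
$f_*:=f(\cdot,\mu_*)$. Define $v,p,r\in L_{2,\bR}(0,1)$ by
\begin{equation}\label{eq:pr}
    v+ip:=-\frac{f_*'}{f_*},\qquad
    r(x):=v(x)-\int_x^1\bigl(v^2-2\mu_*p+\mu_*^2\bigr)\,dt .
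\end{equation}
Then $T_1(p,r)(\mu_*)$ is uniformly negative, and for real
$\la\ne\mu_*$
\begin{equation}\label{eq:end}
    \vp^{[1]}(1,\la)-i(\la-\mu_*)\vp(1,\la)
    =\frac{\overline{f_*(1)}}{|f_*(1)|}\,f(1,\la).
\end{equation}
\end{lemma}

\begin{proof}
The functions in~\eqref{eq:pr} are square integrable because $f_*$ is
continuous and zero-free and $f_*'\in L_2(0,1)$. Put $b:=v-r$, so that
$b\in AC$ and $b(1)=0$. For $y\in AC$ and $u:=y'-vy$ we have
$y^{[1]}=u+by$. Hence $u\in AC$ if and only if $y^{[1]}\in AC$, and in
that case
\begin{equation}\label{eq:fact}
\begin{aligned}
    \ell(y)&=-(u+by)'-ry'=-u'-vu-(b'+v^2)y\\
           &=-u'-vu+(\mu_*^2-2\mu_*p)y .
\end{aligned}
\end{equation}
If $y\in\dom T_1$, then $y(0)=u(1)=0$, and integration by parts gives
\[
    -(T_1(\mu_*)y,y)=-\int_0^1(u'+vu)\bar y\,dx=\|u\|^2\ge c\|y\|^2 .
\]
The inequality holds because $y(x)=\int_0^x\exp(\int_t^xv)\,u(t)\,dt$.
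This proves the first claim.

Now let $\omega:=\overline{f_*}/|f_*|$. By~\eqref{eq:pr} and
by~\eqref{eq:f} with $\la=\mu_*$,
\[
    \omega'=ip\,\omega,\qquad
    a\omega^2=a\overline{f_*}/f_*=-v-i(p-\mu_*).
\]
Therefore $w:=\omega f(\cdot,\la)$ satisfies
\[
    w'=i(p-\la)w-\bigl(v+i(p-\mu_*)\bigr)\bar w,\qquad w(0)=1 .
\]
Write $w=u-i(\la-\mu_*)y$ with real $u,y\in AC$. The imaginary and real
parts of this equation read
\[
    y'-vy=u,\qquad -u'-vu=(\la-\mu_*)(\la+\mu_*-2p)y .
\]
By~\eqref{eq:fact}, $\ell(y)=(\la^2-2\la p)y$. Also $y(0)=0$ and
$y^{[1]}(0)=u(0)=1$, so $y=\vp(\cdot,\la)$. Since $u(1)=y^{[1]}(1)$,
both sides of~\eqref{eq:end} equal~$w(1)$.
\end{proof}

For uniqueness we need only the following bound.

\begin{lemma}\label{lem:growth}
Given $p,r\in L_{2,\bR}(0,1)$, there is $c>0$ such that for
$|\la|\ge1$ and every solution $y$ of~\eqref{eq:main} the vector
$\bz:=(\la y,y^{[1]})^{\mathrm t}$ satisfies
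\[
    |\bz(x)|\le c\,e^{|x-t|\,|\Im\la|}\,|\bz(t)|,\qquad x,t\in[0,1].
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:sys}, $\bz'=(\la J+V)\bz$, where
\[
    J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
    V=\begin{pmatrix}r&0\\2p-r^2/\la&-r\end{pmatrix}.
\]
As $J^*=-J$, we have $\bigl|(|\bz|^2)'\bigr|\le2(|\Im\la|+|V|)|\bz|^2$.
Since $\int_0^1|V|$ is bounded for $|\la|\ge1$, Gronwall's inequality
gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Existence.} Apply Theorem~\ref{thm:Krein} to the function $F$ of
Lemma~\ref{lem:F}, and define $p$ and $r$ by~\eqref{eq:pr}. By
Lemma~\ref{lem:pencil}, property~(A) holds. We have
$f(1,\la)=e^{-ih}(C(\la)-iS(\la))$. In particular,
$f_*(1)=e^{-ih}C(\mu_*)$, because $S(\mu_*)=0$. So the right-hand side
of~\eqref{eq:end} is $\pm(C(\la)-iS(\la))$, the sign being that
of~$C(\mu_*)$. Taking real and imaginary parts, we get
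\[
    \vp^{[1]}(1,\la)=\pm C(\la),\qquad
    \vp(1,\la)=\pm\frac{S(\la)}{\la-\mu_*}
\]
for real $\la\ne\mu_*$, and then on all of $\bC$ by analyticity. The
zero $\mu_*$ of $S$ is simple, so \eqref{eq:spec} shows that the
spectra of $T_1$ and $T_2$ are $\bmu$ and~$\bla$.

\emph{Uniqueness.} Let $(p,r)$ be any pair with spectra $\bmu$
and~$\bla$. By~\eqref{eq:spec} and the simplicity of the zeros of $S$
and $C$, the functions
\[
    \frac{(\la-\mu_*)\vp(1,\la)}{S(\la)}\qquad\text{and}\qquad
    \frac{\vp^{[1]}(1,\la)}{C(\la)}
\]
are entire and not identically zero. By Lemma~\ref{lem:growth}
and~\eqref{eq:lower}, they are bounded on $\Gamma_N$ uniformly for
large~$N$. By the maximum principle and Liouville's theorem, they are
non-zero constants. In particular,
\begin{equation}\label{eq:den}
    |\vp(1,\la)|\ge c\,|\la|^{-1}e^{|\Im\la|},\qquad
    \la\in\Gamma_N,\quad N\text{ large}.
\end{equation}

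Let $(\tilde p,\tilde r)$ be a second such pair, and mark all objects
related to it by a tilde. By what was just shown, there are non-zero
constants $\alpha$, $\beta$ with
\[
    \tilde\vp(1,\la)=\alpha\,\vp(1,\la),\qquad
    \tilde\vp^{[1]}(1,\la)=\beta\,\vp^{[1]}(1,\la).
\]
Let the $2\times2$ matrix $P(x,\la)$ solve the linear Cauchy problem
\begin{equation}\label{eq:P}
    P'=\tilde MP-PM,\qquad P(1,\la)=\diag(\alpha,\beta).
\end{equation}
It is entire in $\la$ and maps solutions of $\by'=M\by$ to solutions of
$\by'=\tilde M\by$. Let $\psi$ solve~\eqref{eq:main} with
$\psi(1,\la)=0$ and $\psi^{[1]}(1,\la)=1$. Comparing Cauchy data at
$x=1$, we find that
\[
    P_{11}\vp+P_{12}\vp^{[1]}=\tilde\vp,\qquad
    P_{11}\psi+P_{12}\psi^{[1]}=\beta\tilde\psi .
\]
As $M$ has zero trace, $\vp\psi^{[1]}-\vp^{[1]}\psi$ does not depend
on~$x$ and so equals $\vp(1,\la)$. Hence
\[
    P_{12}(x,\la)=
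    \frac{\beta\,\vp(x,\la)\tilde\psi(x,\la)
          -\tilde\vp(x,\la)\psi(x,\la)}{\vp(1,\la)} .
\]
By Lemma~\ref{lem:growth}, $\vp$ and $\tilde\vp$ are
$O(|\la|^{-1}e^{x|\Im\la|})$, while $\psi$ and $\tilde\psi$ are
$O(|\la|^{-1}e^{(1-x)|\Im\la|})$. With~\eqref{eq:den} this gives
$P_{12}=O(1/N)$ on~$\Gamma_N$. By the maximum principle,
$P_{12}\equiv0$.

The rest is read off from~\eqref{eq:P}. Its $(1,2)$ entry gives
$P_{11}=P_{22}$. The diagonal entries then give
\[
    P_{11}'=(\tilde r-r)P_{11}+P_{21}=-P_{22}' ,
\]
so $P_{11}=P_{22}\equiv\alpha$ and, for every $\la$,
$P_{21}=\alpha(r-\tilde r)$ almost everywhere. Finally, the $(2,1)$
entry becomes
\[
    P_{21}'=2\alpha\la(\tilde p-p)+\alpha(r^2-\tilde r^2)
            -(r+\tilde r)P_{21}=2\alpha\la(\tilde p-p).
\]
For $\la=0$ this and $P_{21}(1,0)=0$ yield $P_{21}(\cdot,0)=0$, that
is, $r=\tilde r$. Then $P_{21}=0$ for every~$\la$, and $\la=1$ yields
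$p=\tilde p$.
\end{proof}

\section{Reconstruction algorithm}\label{sec:alg}

For $(\bla,\bmu)\in SD$, the proof produces the potentials in four
steps.
\begin{enumerate}
\item Choose $\la_0=\mu_*\in(\mu_0,\mu_1)$ and form the products $S$
and $C$ of Section~\ref{sec:char}.
\item Find $H$ from $1+\hat H=(C^2+S^2)^{-1}$ on $\bR$.
\item Solve the Krein equation~\eqref{eq:Krein} and put
\[
    f_*(x)=e^{-i\mu_*x}\Bigl(1+\int_0^xk_x(t)e^{2i\mu_*t}\,dt\Bigr).
\]
\item Read off $p$ and $r$ from~\eqref{eq:pr}.
\end{enumerate}

We end with two remarks. First, the only equation to be solved is the
linear equation~\eqref{eq:Krein}. The angle of rotation, which
in~\cite{P} is found from a nonlinear differential equation, is here
given by the argument of~$f_*$. By uniqueness, the outcome does not
depend on the choice of~$\mu_*$.

Second, the proofs of~\eqref{eq:spec}, of Lemma~\ref{lem:growth} and of
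uniqueness never use that the potentials are real. The pair $(p,r)$ of
Theorem~\ref{thm:main} is therefore the only one with the given spectra
even among complex-valued pairs in $L_2(0,1)$.

\begin{thebibliography}{99}

\bibitem{AHM} S.~Albeverio, R.~Hryniv, and Ya.~Mykytyuk,
Inverse spectral problems for Dirac operators with summable potentials,
\emph{Russ. J. Math. Phys.} \textbf{12} (2005), 406--423;
arXiv:math/0701158.

\bibitem{B} C.~Bennewitz,
A proof of the local Borg--Marchenko theorem,
\emph{Comm. Math. Phys.} \textbf{218} (2001), 131--132.

\bibitem{BG} N.~P.~Bondarenko and A.~V.~Gaidel,
Solvability and stability of the inverse problem for the quadratic
differential pencil, arXiv:2103.09802.

\bibitem{BY} S.~A.~Buterin and V.~A.~Yurko,
Inverse problems for second-order differential pencils with Dirichlet
boundary conditions,
\emph{J. Inverse Ill-Posed Probl.} \textbf{20} (2012), 855--881.

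\bibitem{D} S.~A.~Denisov,
Continuous analogs of polynomials orthogonal on the unit circle and
Krein systems, \emph{Int. Math. Res. Surv.} (2006), Art. ID 54517.

\bibitem{FY} G.~Freiling and V.~Yurko,
\emph{Inverse Sturm--Liouville Problems and Their Applications},
Nova Science, Huntington, NY, 2001.

\bibitem{GG} M.~G.~Gasymov and G.~Sh.~Guseinov,
Determination of a diffusion operator from spectral data,
\emph{Dokl. Akad. Nauk Azerb. SSR} \textbf{37} (1981), no.~2, 19--23.

\bibitem{HM} R.~Hryniv and S.~Manko,
Inverse scattering on the half-line for energy-dependent
Schr\"odinger equations, arXiv:2006.12284.

\bibitem{HP} R.~Hryniv and N.~Pronska,
Inverse spectral problems for energy-dependent Sturm--Liouville
equations, \emph{Inverse Problems} \textbf{28} (2012), 085008;
arXiv:1203.4851.

\bibitem{JJ} M.~Jaulent and C.~Jean,
The inverse $s$-wave scattering problem for a class of potentials
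depending on energy,
\emph{Comm. Math. Phys.} \textbf{28} (1972), 177--220.

\bibitem{KMM} E.~Korotyaev, A.~Mantile, and D.~Mokeev,
Resonances and inverse problems for energy-dependent potentials on the
half-line, arXiv:2307.14438.

\bibitem{KM} E.~Korotyaev and D.~Mokeev,
Inverse resonance scattering for Dirac operators on the half-line,
arXiv:2003.12502.

\bibitem{K} M.~G.~Krein,
Continuous analogues of propositions on polynomials orthogonal on the
unit circle, \emph{Dokl. Akad. Nauk SSSR} \textbf{105} (1955),
637--640.

\bibitem{KL} M.~G.~Krein and H.~Langer,
On some continuation problems which are closely related to the theory
of operators in spaces $\Pi_\kappa$.~IV,
\emph{J. Operator Theory} \textbf{13} (1985), 299--417.

\bibitem{L} B.~Ya.~Levin,
\emph{Distribution of Zeros of Entire Functions},
Amer. Math. Soc., Providence, RI, 1980.

\bibitem{M} V.~A.~Marchenko,
\emph{Sturm--Liouville Operators and Applications},
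Birkh\"auser, Basel, 1986.

\bibitem{MP} Ya.~V.~Mykytyuk and D.~V.~Puyda,
Inverse spectral problems for Dirac operators on a finite interval,
arXiv:1101.2302.

\bibitem{P} N.~Pronska,
Reconstruction of energy-dependent Sturm--Liouville equations from two
spectra, \emph{Integral Equations Operator Theory} \textbf{76} (2013),
403--419; arXiv:1205.4499 (our comparisons refer to the arXiv text).

\bibitem{P2} N.~Pronska,
Spectral properties of Sturm--Liouville equations with singular
energy-dependent potentials,
\emph{Methods Funct. Anal. Topology} \textbf{19} (2013), 327--345;
arXiv:1212.6671.

\bibitem{SS} A.~M.~Savchuk and A.~A.~Shkalikov,
Sturm--Liouville operators with singular potentials,
\emph{Math. Notes} \textbf{66} (1999), 741--753.

\end{thebibliography}

\end{document}
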